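\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Power growth of Lebesgue constants in several complex variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On an interval, a disc or a real square, well-chosen nodes for polynomial
interpolation have Lebesgue constants which are polylogarithmic in the degree.
We prove that no such nodes exist in the complex ball or the polydisc of
dimension at least two. For every choice of nodes, the Lebesgue constant of
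interpolation of total degree $t$ is at least $c\,t^{1/2}$ on the ball, and more
generally on every smoothly bounded domain. On the polydisc it is at least
$c\,t^{1/10}$, even if the interpolant is measured in mean square. The minimal
Lebesgue constant thus lies between two positive powers of the degree, although
the ball and the polydisc admit projections of polylogarithmic norm. The proofs
rest on a trace inequality and on a multiscale inequality for Gram determinants,
both concerning the polynomials that vanish at the nodes.
\end{abstract}

\maketitle

\section{Introduction}

How stable can polynomial interpolation be made by a good choice of nodes? Let
$K\subset\C^n$ be a compact set, not contained in an algebraic hypersurface.
Write $\cP_t$ for the space of holomorphic polynomials of total degree at most
$t$, and set
\[
N=N_t:=\dim\cP_t=\binom{t+n}{n}.
\]
A set $X=\{x_1,\dots,x_N\}\subset K$ is \emph{unisolvent} if there are
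$\ell_1,\dots,\ell_N\in\cP_t$ with $\ell_j(x_i)=\delta_{ij}$. The interpolant of
the data $y\in\C^N$ is then $I_Xy:=\sum_jy_j\ell_j$. The worst amplification of
an error in the data is the \emph{Lebesgue constant}
\[
\Lambda(X):=\sup_{\|y\|_\infty\le1}\|I_Xy\|_K
=\sup_{z\in K}\sum_{j=1}^N|\ell_j(z)|,
\]
where $\|\cdot\|_K$ is the sup norm on $K$. Our subject is the growth of
\[
\Lambda_t(K):=\inf\{\Lambda(X):\ X\subset K\text{ unisolvent for }\cP_t\}
\]
as $t\to\infty$, with $n$ fixed.

\subsection{Background}

\subsubsection{Interpolation in one variable}
By the theorems of Faber and Bernstein, $\Lambda_t(K)$ has the exact order
$\log t$ when $K$ is an interval, and the same is true for a disc. The order is
attained by Chebyshev nodes and by roots of unity, respectively, and no linear
projection of $C(K)$ onto $\cP_t$ has a smaller order of growth. If the
interpolant is measured in mean square, even the logarithm disappears. This is
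the Erd\H{o}s--Tur\'an theorem on the interval \cite{ET}, and Parseval's identity
for roots of unity on the circle.

\subsubsection{Interpolation in several variables}
Much less is known when $n\ge2$ (see the survey \cite{BBCL}). Fekete points,
which maximize the modulus of the Vandermonde determinant, satisfy
$\|\ell_j\|_K\le1$. Hence
\begin{equation}\label{eq:fekete}
\Lambda_t(K)\le N_t=O(t^n).
\end{equation}
Explicit nodes of polynomial growth in the polydisc are obtained by intertwining
Leja sequences \cite{CP}. On the real square one can do far better, since the
Padua points have Lebesgue constant $O(\log^2t)$ \cite{Padua}.

The standard way to get a lower bound is to average the interpolation operator
over the symmetries of $K$, which produces an orthogonal projection. The uniform
norm of this projection has order $\log^nt$ for the polydisc \cite{Bel} and
$\log t$ for the Euclidean ball \cite{DGMMM}. As far as we know, no better lower
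bounds for $\Lambda_t(K)$ have been obtained for either set. It has therefore
remained undecided whether the two basic domains of several complex variables
admit nodes of polylogarithmic growth, as the square does.

\subsection{Main results}
We show that they do not. Let $B^n_p$ be the closed unit ball of the
$\ell^p$-norm on $\C^n$, so that $B_2^n$ is the Euclidean ball and $B^n_\infty$
is the polydisc. Set
\[
\gamma_n:=\frac14\log_2\frac{2n}{n+1}.
\]
This exponent increases from $\gamma_2=0.1037\ldots$ to the limit $1/4$.

\begin{thm}\label{thm:main}
Let $n\ge2$ and $1\le p\le\infty$. There is a constant $c=c(n,p)>0$ such that,
for all $t\ge2$,
\[
\Lambda_t(B_p^n)\ge
\begin{cases}
c\,t^{1/2},&p<\infty,\\[2pt]
c\,\bigl(t/\log^9t\bigr)^{\gamma_n},&p=\infty.
\end{cases}
\]
In particular, by \eqref{eq:fekete}, $\log\Lambda_t(B^n_p)$ has the exact order
$\log t$.
\end{thm}

For the Euclidean ball the proof gives the explicit inequality
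\begin{equation}\label{eq:ball}
\Lambda_t(B^n_2)\ge\frac{(n-1)t-1}{n\sqrt{et}},\qquad t\ge1.
\end{equation}

The case $p<\infty$ is an instance of a result which requires no symmetry. For
$\rho>0$, let $K_\rho$ be the union of all closed Euclidean balls of radius
$\rho$ contained in $K$. Let $\mu_K$ be the pluripotential equilibrium measure
of $K$, normalized to have mass one.

\begin{thm}\label{thm:smooth}
Let $n\ge2$ and let $K\subset\C^n$ be compact with non-empty interior. If
$U\subset K_\rho$ is relatively open in $K$, then
\[
\liminf_{t\to\infty}\frac{\Lambda_t(K)}{\sqrt t}\ \ge\
\frac{n-1}{n\sqrt e}\cdot\frac{\rho\,\mu_K(U)}{\diam K}.
\]
\end{thm}

If $K$ is the closure of a bounded domain with $C^2$-boundary, one may take $U=K$
for small $\rho$. Thus $\Lambda_t(K)\ge c\sqrt t$ for every such domain.

Theorem \ref{thm:smooth} says nothing about the polydisc. Its equilibrium
measure lives on the torus $\T^n$, which meets no inscribed ball. Here we bound
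a smaller quantity, namely
\[
\lambda(X):=\sup_{\|y\|_\infty\le1}\|I_Xy\|_{L^2(\T^n)}\le\Lambda(X),
\]
where $\T^n$ carries its Haar probability measure.

\begin{thm}\label{thm:polydisc}
For $n\ge2$ there is $c_n>0$ such that every set $X\subset B^n_\infty$ which is
unisolvent for $\cP_t$, with $t\ge2$, satisfies
\[
\lambda(X)\ge c_n\bigl(t/\log^9t\bigr)^{\gamma_n}.
\]
\end{thm}

For $n=1$ the roots of unity give $\lambda(X)=1$. Theorem \ref{thm:polydisc}
shows that this mean-square stability is lost in higher dimensions, whatever the
nodes. The same lower bound holds for the spectral condition number of the
Vandermonde matrix $V=(x_i^\alpha)_{i\le N,\,|\alpha|\le t}$. Indeed, $V$ has a
column of ones, so $\|V\|\,\|V^{-1}\|\ge\sqrt N\,\|V^{-1}\|\ge\lambda(X)$.

\subsection{Outlook on other compact sets}
Some assumption on the boundary is needed, even for sets with interior. Let
$\pi:\C^n\to\C^n$ be given by the elementary symmetric functions and let
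$K=\pi(B_\infty^n)$ be the symmetrized polydisc. Composition with $\pi$
identifies $\cP_t$ with the symmetric polynomials of degree at most $t$ in each
variable. Tensor product interpolation at the $(t+1)$th roots of unity preserves
symmetry, and hence $\Lambda_t(K)=O(\log^nt)$.

Two questions are left open. First, we do not determine the optimal exponents,
which lie between those of Theorem \ref{thm:main} and $n$. Second, our arguments
do not apply to real spheres and balls. There the best projections already have
norms of power growth, and one would like to know whether interpolation can
match them (see \cite{WS} for numerical experiments on the two-sphere).

\subsection{Outline of the proof of Theorem \ref{thm:main}}
Both parts of the proof concern the spaces
\[
J_s:=\{g\in\cP_s:\ g=0\text{ on }X\},\qquad \dim J_s=N_s-N_t\quad(s\ge t).
\]
The space $J_{t+1}$ has dimension only $nN/(t+1)$, yet it contains the product of
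each $\ell_j$ with every affine function vanishing at $x_j$. Differentiating
these products at the nodes gives an operator with trace of order $N$ and rank
$O(N/t)$. This operator has an eigenvalue of modulus at least of order $t$. In a
complex tangential direction, differentiation costs only a factor $\sqrt t$.
The remaining factor $\sqrt t$ must come from $\Lambda(X)$.

On the polydisc, multiplication by $1,z_1^q,\dots,z_n^q$ produces $n+1$ isometric
copies of $J_{t+q}$ inside $J_{t+2q}$. For $q\ll t$ the latter space has only
about twice the dimension of the former. Since $n+1\ge3$, two of the copies must
be substantially correlated. This correlation is measured by a second difference
of logarithms of Gram determinants. We obtain a fixed gain at each dyadic scale
$q$, and the gains add up to a multiple of $\log t$.

\subsection{Further comparison with previous results}

\subsubsection{Intertwined sequences}
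Take distinct points $a_0,a_1,\dots$ on the unit circle and the nodes
$X=\{(a_i,a_j):i+j\le t\}$ in the bidisc. Put $p_k(z)=\prod_{i<k}(z-a_i)$. If
$k+l=t+1$, then $p_k(z)p_l(w)$ is the interpolation error of $z^kw^l$. Therefore
\[
1+\Lambda(X)\ge\max_{k\le t+1}\|p_k\|_{\T}.
\]
Erd\H{o}s asked whether the right-hand side must be unbounded. Wagner \cite{Wa}
proved that it is, and Beck \cite{Beck} proved that it exceeds a positive power
of $t$. For these special nodes, power growth of $\Lambda(X)$ thus follows from
Beck's theorem. Theorem \ref{thm:polydisc} treats arbitrary nodes, by a different
method.

\subsubsection{Obstructions at the critical density}
In weighted spaces of entire functions no set is both sampling and interpolating
\cite{GHOR}. This is a qualitative relative of Theorem \ref{thm:smooth}. The use
of the commutator of differentiation and multiplication as an obstruction is
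familiar from Battle's proof of the Balian--Low theorem \cite{Ba}.

Theorem \ref{thm:polydisc} is related to the question whether a triangle carries
a Riesz basis of exponentials (see \cite{KNO}). We recall that a negative answer
was announced by Ortega-Cerd\`a in 2026. We have not been able to consult that
work and make no use of it.

\section{Linear algebraic preparations}

Throughout this section $X\subset K$ is unisolvent for $\cP_t$.

\subsection{A trace inequality}

\begin{lem}\label{lem:trace}
Let $V_1,\dots,V_N$ be complex linear subspaces of $\C^n$, possibly zero, with
orthogonal projections $\pi_1,\dots,\pi_N$. Assume that
$|\pi_j(x_i-x_j)|\le D$ for all $i,j$, and that
\[
|\partial_vp(x_i)|\le M|v|\,\|p\|_K\qquad(p\in\cP_t,\ v\in V_i,\ 1\le i\le N).
\]
Then
\[
\frac1N\sum_{j=1}^N\dim V_j\le\frac n{t+1}\bigl(1+DM\Lambda(X)\bigr).
\]
\end{lem}

\begin{proof}
Give $E:=\bigoplus_jV_j^*$ the norm $\|u\|:=\max_j|u_j|$. Define linear maps
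$A:E\to J_{t+1}$ and $B:J_{t+1}\to E$ by
\[
(Au)(z):=\sum_ju_j\bigl(\pi_j(z-x_j)\bigr)\ell_j(z),\qquad
(Bg)_i:=dg(x_i)|_{V_i}.
\]
Each summand of $Au$ has degree at most $t+1$ and vanishes on $X$, so $A$ is well
defined. The product rule gives
\[
(BAu)_i=u_i+dp_i(x_i)|_{V_i},\qquad
p_i:=\sum_{j\ne i}u_j\bigl(\pi_j(x_i-x_j)\bigr)\ell_j\in\cP_t .
\]
Since $p_i$ does not depend on $u_i$, the diagonal blocks of $BA$ are identities.
Thus $\Tr BA=\sum_j\dim V_j$. Moreover $\|p_i\|_K\le D\Lambda(X)\|u\|$, so all
eigenvalues of $BA$ have modulus at most $1+DM\Lambda(X)$. The number of non-zero
eigenvalues, counted with multiplicity, is at most
$\dim J_{t+1}=nN/(t+1)$. The lemma follows.
\end{proof}

The constant $M$ will be supplied by the classical estimate for complex
tangential derivatives.

\begin{lem}\label{lem:markov}
Let $x$ belong to a closed ball $B\subset\C^n$ with center $c$ and radius $\rho$.
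If $v$ is orthogonal to $x-c$ for the Hermitian product, then
\[
|\partial_vp(x)|\le\rho^{-1}\sqrt{et}\,|v|\,\|p\|_B\qquad(p\in\cP_t).
\]
\end{lem}

\begin{proof}
The maximum principle on complex lines through $c$ gives
$|p(z)|\le\max(1,|z-c|/\rho)^t\,\|p\|_B$. If $|v|=1$ and $|\zeta|=\rho/\sqrt t$,
then $|x+\zeta v-c|^2\le\rho^2(1+1/t)$. Hence
$|p(x+\zeta v)|\le\sqrt e\,\|p\|_B$. Now apply Cauchy's estimate in $\zeta$.
\end{proof}

\subsection{Gram determinants and angles}\label{sec:gram}
Here polynomials carry the scalar product of $L^2(\T^n)$, for which the monomials
$z^\alpha$, $\alpha\in\N^n$, are orthonormal. Our convention is that $0\in\N$.
Fix a non-empty subset $Y\subset X$ and put
$v_\alpha:=(x^\alpha)_{x\in Y}\in\C^Y$. For a finite set $A\subset\N^n$, let
$\cP(A)$ be the span of the monomials with exponents in $A$, and define
\[
J_Y(A):=\{g\in\cP(A):g|_Y=0\},\qquad
G_Y(A):=\sum_{\alpha\in A}v_\alpha v_\alpha^*,\qquad
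\Phi_Y(A):=\log\det G_Y(A).
\]
Call $A$ \emph{spanning} if $G_Y(A)$ is invertible. In that case
$\dim J_Y(A)=|A|-|Y|$.

Let $C$ be spanning and let $V_C:\cP(C)\to\C^Y$ be evaluation, so that
$G_Y(C)=V_CV_C^*$. Then $R:=V_C^*G_Y(C)^{-1}$ is the right inverse of $V_C$ whose
range is orthogonal to $J_Y(C)$. Consequently
\begin{equation}\label{eq:minnorm}
y^*G_Y(C)^{-1}y=\|Ry\|^2=\min\{\|p\|^2:\ p\in\cP(C),\ p|_Y=y\}.
\end{equation}

\begin{lem}\label{lem:gram}
Let $C$ be spanning and let $S$ be a finite set disjoint from $C$. The
polynomials $g_\alpha:=z^\alpha-Rv_\alpha$, $\alpha\in S$, form a basis of
$W_S:=J_Y(C\cup S)\ominus J_Y(C)$. Their Gram determinant is
$\exp(\Phi_Y(C\cup S)-\Phi_Y(C))$. In particular,
\begin{equation}\label{eq:hadamard}
0\le\Phi_Y(C\cup S)-\Phi_Y(C)\le
\sum_{\alpha\in S}\log\bigl(1+v_\alpha^*G_Y(C)^{-1}v_\alpha\bigr).
\end{equation}
\end{lem}

\begin{proof}
The $g_\alpha$ vanish on $Y$, are orthogonal to $J_Y(C)$ and are linearly
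independent. Counting dimensions shows that they span $W_S$. Let $V_S$ be the
matrix with columns $v_\alpha$, $\alpha\in S$. The Gram matrix is
$I+V_S^*G_Y(C)^{-1}V_S$. By Sylvester's identity its determinant is
$\det(G_Y(C)+V_SV_S^*)/\det G_Y(C)$. The Gram matrix dominates $I$, which gives
the lower bound in \eqref{eq:hadamard}. The upper bound is Hadamard's inequality.
\end{proof}

The next lemma is a form of the classical formula for the mutual information of
two Gaussian vectors in terms of their canonical correlations \cite{GY}.

\begin{lem}\label{lem:angles}
Suppose that $A\cap B$ is spanning and $|A\setminus B|=|B\setminus A|=d\ge1$. Let
$P$ and $Q$ be the orthogonal projections onto $J_Y(A)$ and $J_Y(B)$, and set
\[
\Theta:=\Phi_Y(A)+\Phi_Y(B)-\Phi_Y(A\cap B)-\Phi_Y(A\cup B).
\]
Then
\[
\Tr PQ\le\dim J_Y(A\cap B)+d\bigl(1-e^{-\Theta/d}\bigr).
\]
\end{lem}

\begin{proof}
Put $C=A\cap B$, $S=A\setminus B$ and $S'=B\setminus A$. Let $c_1,\dots,c_d$ be
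the cosines of the principal angles between $W_S$ and $W_{S'}$. Both spaces are
orthogonal to $J_Y(C)$, so
\[
\Tr PQ=\dim J_Y(C)+\sum_ic_i^2 .
\]
The Gram determinant of the union of a basis of $W_S$ and a basis of $W_{S'}$
equals the product of the two Gram determinants times $\prod_i(1-c_i^2)$. Indeed,
the quotient does not depend on the bases, and for bases of principal vectors the
Gram matrix splits into $2\times2$ blocks. Lemma \ref{lem:gram}, applied to $S$,
$S'$ and $S\cup S'$, now gives $\prod_i(1-c_i^2)=e^{-\Theta}$. By the inequality
of arithmetic and geometric means, $\sum_i(1-c_i^2)\ge de^{-\Theta/d}$.
\end{proof}

We also need the simplex bound for packings of subspaces \cite{CHS}.

\begin{lem}\label{lem:simplex}
Let $P_0,\dots,P_n$ be orthogonal projections of rank $k$ in a Hilbert space of
dimension $k'$. Then there are $a\ne b$ such that
\[
\Tr P_aP_b\ge\frac kn\left(\frac{(n+1)k}{k'}-1\right).
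\]
\end{lem}

\begin{proof}
The Cauchy--Schwarz inequality gives $\Tr(\sum_aP_a)^2\ge(n+1)^2k^2/k'$. Subtract
the diagonal terms, whose sum is $(n+1)k$, and average over the remaining
$n(n+1)$ terms.
\end{proof}

\section{Proofs of the main results}

We begin with the polydisc. In Steps 1--3 the set $X\subset B^n_\infty$ is
unisolvent for $\cP_t$ and $\lambda:=\lambda(X)$. Constant data show that
$\lambda\ge1$. The coordinates of a node $x$ are written
$x^{(1)},\dots,x^{(n)}$.

Let $\Delta_s:=\{\alpha\in\N^n:|\alpha|\le s\}$. The set $\Delta_t$ is spanning
for every $Y\subset X$. For integers $q\ge1$ define
\[
d_q:=N_{t+q}-N_t,\qquad
f_Y(q):=\Phi_Y(\Delta_{t+q})-\Phi_Y(\Delta_t),\qquad
h(q):=\frac{f_X(q)}{d_q}.
\]
Implied constants depend only on $n$. For $q\le t$ we have
\begin{equation}\label{eq:dq}
d_q\asymp q\,t^{n-1},\qquad d_{2q}=2d_q\bigl(1+O(q/t)\bigr),
\end{equation}
because $d_q=\sum_{s=t+1}^{t+q}\binom{s+n-1}{n-1}$.

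\subsection*{Step 1: Upper bounds for the determinants}
Data on $Y$ may be extended by zero to $X$ and then interpolated. By
\eqref{eq:minnorm}, this gives
\begin{equation}\label{eq:basic}
y^*G_Y(\Delta_t)^{-1}y\le\lambda^2\|y\|_\infty^2\qquad(y\in\C^Y).
\end{equation}

\begin{lem}\label{lem:upper}
For every $q\ge1$,
\begin{equation}\label{eq:hbound}
0\le h(q)\le\log(1+\lambda^2).
\end{equation}
Moreover, if $Y\subset X$ is non-empty and $r=|X\setminus Y|$, then
\begin{equation}\label{eq:delete}
0\le f_X(q)-f_Y(q)\le r\log(1+d_q\lambda^2).
\end{equation}
\end{lem}

\begin{proof}
Since $\|v_\alpha\|_\infty\le1$, the bound \eqref{eq:hbound} follows from
\eqref{eq:hadamard} and \eqref{eq:basic}. For $Y=X$, inequality \eqref{eq:basic}
also gives $v_\alpha v_\alpha^*\le\lambda^2G_X(\Delta_t)$. Hence the eigenvalues
$\tau_1\ge\dots\ge\tau_N$ of the Hermitian form $G_X(\Delta_{t+q})$ relative to
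$G_X(\Delta_t)$ lie in $[1,1+d_q\lambda^2]$. By definition,
$f_X(q)=\sum_i\log\tau_i$.

The two forms associated with $Y$ are the restrictions of these forms to a
coordinate subspace of codimension $r$. By the min-max principle their relative
eigenvalues satisfy $\tau_{i+r}\le\tau_i'\le\tau_i$ for $1\le i\le N-r$. Taking
logarithms and summing proves \eqref{eq:delete}.
\end{proof}

\subsection*{Step 2: Few nodes have a small coordinate}
This step is needed only because the nodes are not assumed to lie on $\T^n$.

\begin{lem}\label{lem:deep}
Let $L\ge1$ be an integer and let $1\le a\le n$. At most $L(t+1)^{n-1}$ nodes
$x\in X$ satisfy $|x^{(a)}|^L\le1/(2N\lambda)$.
\end{lem}

\begin{proof}
Write $\ell_j=\sum_\alpha c_{j\alpha}z^\alpha$. For fixed $\alpha$, choose
unimodular $y_j$ with $y_jc_{j\alpha}=|c_{j\alpha}|$. A coefficient of $I_Xy$ is
at most its $L^2$-norm, so $\sum_j|c_{j\alpha}|\le\lambda$.

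Let $\ell_j'$ be the part of $\ell_j$ formed by the monomials with $\alpha_a<L$.
At a node $x$ as in the statement,
\[
\sum_j|\ell_j(x)-\ell_j'(x)|\le N\lambda\,|x^{(a)}|^L\le\frac12 .
\]
Consider the square matrix $(\ell_j'(x_i))$, where $i$ and $j$ range over the
indices of these nodes. It differs from the identity by a matrix of
$\ell^\infty$-operator norm at most $1/2$, so it is invertible. The corresponding
$\ell_j'$ are therefore linearly independent. They lie in a space of dimension at
most $L(t+1)^{n-1}$.
\end{proof}

\subsection*{Step 3: A fixed gain at each scale}

\begin{prop}\label{prop:gain}
Put $\omega:=\log t$. Suppose that $t$ is sufficiently large in terms of $n$ and
that $\lambda\le t$. Then every integer $q$ with $\omega^3\le q\le t/\omega^6$
satisfies
\[
h(q)-h(2q)\ge\frac12\log\frac{2n}{n+1}-O(\omega^{-2}).
\]
\end{prop}

\begin{proof}
Take $L:=\lceil q/\omega^3\rceil$, and let $Y$ be the set of nodes such that
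$|x^{(a)}|^L>1/(2N\lambda)$ for all $a=1,\dots,n$. By Lemma \ref{lem:deep} and
\eqref{eq:dq},
\begin{equation}\label{eq:r}
r:=|X\setminus Y|=O(d_q\,\omega^{-3}).
\end{equation}
In particular $Y$ is non-empty. For $x\in Y$ we have
\begin{equation}\label{eq:coords}
|x^{(a)}|^{-2q}\le(2N\lambda)^{2\omega^3}=\exp\bigl(O(\omega^4)\bigr).
\end{equation}

Let $e_1,\dots,e_n$ be the standard basis vectors and put $e_0:=0$. For
$\alpha\in\Delta_{t+2q}$ write $\alpha_0:=t+2q-|\alpha|$. Consider the $n+1$ sets
\[
A_a:=qe_a+\Delta_{t+q}=\{\alpha\in\Delta_{t+2q}:\ \alpha_a\ge q\},
\qquad 0\le a\le n.
\]
For $a\ne b$ we have $A_a\cap A_b=qe_a+qe_b+\Delta_t$, and hence
$|A_a\setminus A_b|=d_q$.

Translating a set of exponents has a simple effect on its Gram matrix:
\begin{equation}\label{eq:shift}
G_Y(\beta+A)=D_\beta\,G_Y(A)\,D_\beta^*,\qquad
D_\beta:=\operatorname{diag}(x^\beta)_{x\in Y}.
\end{equation}
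The matrix $D_\beta$ is invertible, so all the sets $A_a\cap A_b$ are spanning.
Moreover, $\Phi_Y(\beta+A)-\Phi_Y(A)=\log|\det D_\beta|^2$ is linear in $\beta$
and independent of the spanning set $A$.

\emph{A correlated pair.} The spaces $J_Y(A_a)$ have dimension $d_q+r$. They lie
in $J_Y(\Delta_{t+2q})$, which has dimension $d_{2q}+r$. Let $P_a$ be the
orthogonal projection onto $J_Y(A_a)$. By Lemma \ref{lem:simplex}, \eqref{eq:dq}
and \eqref{eq:r}, there are $a\ne b$ with
\[
\Tr P_aP_b\ge\left(\frac{n-1}{2n}-O(\omega^{-3})\right)d_q .
\]
Apply Lemma \ref{lem:angles} to $A_a$ and $A_b$. Since
$\dim J_Y(A_a\cap A_b)=r$, we get
$e^{-\Theta/d_q}\le\frac{n+1}{2n}+O(\omega^{-3})$. That is,
\begin{equation}\label{eq:thetalower}
\Theta\ge\left(\log\frac{2n}{n+1}-O(\omega^{-3})\right)d_q .
\end{equation}

\emph{Comparison with a second difference.} The terms $\log|\det D_\beta|^2$
cancel in $\Phi_Y(A_a)+\Phi_Y(A_b)-\Phi_Y(A_a\cap A_b)$. Therefore
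\begin{equation}\label{eq:theta}
\Theta=2f_Y(q)-f_Y(2q)+\mathcal E,\qquad
\mathcal E:=\Phi_Y(\Delta_{t+2q})-\Phi_Y(A_a\cup A_b).
\end{equation}
An exponent in $\Delta_{t+2q}\setminus(A_a\cup A_b)$ satisfies $\alpha_a<q$ and
$\alpha_b<q$. It is determined by these two numbers and by $n-2$ of the other
numbers among $\alpha_0,\dots,\alpha_n$. So there are $O(q^2t^{n-2})$ such
exponents.

Next, $A_a\cup A_b$ contains $2qe_a+\Delta_t$. Using \eqref{eq:shift},
\eqref{eq:basic} and \eqref{eq:coords}, we obtain, for every $\alpha$,
\[
v_\alpha^*G_Y(A_a\cup A_b)^{-1}v_\alpha
\le v_\alpha^*G_Y(2qe_a+\Delta_t)^{-1}v_\alpha
\le\lambda^2\|D_{2qe_a}^{-1}v_\alpha\|_\infty^2
\le\exp\bigl(O(\omega^4)\bigr).
\]
By \eqref{eq:hadamard} and the assumption $q\le t/\omega^6$, it follows that
\[
\mathcal E=O(q^2t^{n-2}\omega^4)=O(d_q\,\omega^{-2}).
\]
By \eqref{eq:delete} and \eqref{eq:r}, replacing $f_Y$ by $f_X$ in
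\eqref{eq:theta} also costs $O(r\omega)=O(d_q\,\omega^{-2})$. Finally,
\eqref{eq:hbound} gives $h(2q)=O(\omega)$. Hence, by \eqref{eq:dq},
\[
f_X(2q)=2d_qh(2q)+O(d_q\,\omega^{-5}).
\]
Altogether,
\[
\Theta=2d_q\bigl(h(q)-h(2q)\bigr)+O(d_q\,\omega^{-2}).
\]
Comparison with \eqref{eq:thetalower} proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:polydisc}}
We may assume that $t$ is large and that $\lambda\le t$, since the other cases
are covered by decreasing $c_n$. The interval $[\omega^3,t/\omega^6]$ contains
$\log_2(t/\omega^9)+O(1)$ powers of two. Sum Proposition \ref{prop:gain} over
these values of $q$. The left-hand sides telescope, and the errors add up to
$O(1/\omega)$. By \eqref{eq:hbound},
\[
\log(1+\lambda^2)\ge\frac12\log\frac{2n}{n+1}\cdot\log_2\frac t{\omega^9}-O(1)
=2\gamma_n\log\frac t{\omega^9}-O(1).
\]
Since $1+\lambda^2\le2\lambda^2$, the theorem follows. \qed

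\subsection{Proof of Theorem \ref{thm:smooth}}
Write $V(X)$ for the Vandermonde matrix of $X$. We use the following
equidistribution theorem of Berman, Boucksom and Witt Nystr\"om
\cite[Theorem A]{BBW}. Let $K\subset\C^n$ be compact and not pluripolar, and let
$X_t\in K^{N_t}$ satisfy
\begin{equation}\label{eq:asympfekete}
\frac1{tN_t}\log\frac{\max_{Z\in K^{N_t}}|\det V(Z)|}{|\det V(X_t)|}
\longrightarrow0 .
\end{equation}
Then the measures $N_t^{-1}\sum_{x\in X_t}\delta_x$ converge weakly to $\mu_K$.

Choose unisolvent sets $X_t\subset K$ with $\Lambda(X_t)\le\Lambda_t(K)+1$. For
$Z=(z_1,\dots,z_N)\in K^N$, Hadamard's inequality and \eqref{eq:fekete} give
\[
\left|\frac{\det V(Z)}{\det V(X_t)}\right|=|\det(\ell_j(z_i))|
\le\Lambda(X_t)^N\le(N+1)^N .
\]
Thus \eqref{eq:asympfekete} holds. The set $K$ has interior points, so it is not
pluripolar. Since $U$ is relatively open in $K$, weak convergence implies
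\begin{equation}\label{eq:proportion}
\liminf_{t\to\infty}\frac{|X_t\cap U|}{N_t}\ge\mu_K(U).
\end{equation}

Each node $x_j\in U$ belongs to a closed ball in $K$ of radius $\rho$, with
center $c_j$, say. Let $V_j$ be a complex subspace of dimension $n-1$ orthogonal
to $x_j-c_j$. For the other nodes set $V_j=0$. By Lemma \ref{lem:markov}, the
assumptions of Lemma \ref{lem:trace} hold with $M=\sqrt{et}/\rho$ and
$D=\diam K$. Hence
\[
1+\frac{\diam K}{\rho}\sqrt{et}\,\bigl(\Lambda_t(K)+1\bigr)
\ge\frac{(n-1)(t+1)}{n}\cdot\frac{|X_t\cap U|}{N_t}.
\]
Divide by $t$ and use \eqref{eq:proportion}. \qed

\subsection{Proof of Theorem \ref{thm:main}}
The case $p=\infty$ follows from Theorem \ref{thm:polydisc}, because
$\Lambda(X)\ge\lambda(X)$. Let $p<\infty$ and $K=B^n_p$. For $\delta>0$ set
\[
U_\delta:=\{z\in K:\ |z_a|>\delta\text{ for }a=1,\dots,n\}.
\]
The measure $\mu_K$ is the normalized Monge--Amp\`ere measure of a locally
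bounded plurisubharmonic function. By the theorem of Bedford and Taylor
\cite{BT}, such a measure gives no mass to pluripolar sets. In particular it
gives no mass to the coordinate hyperplanes, so $\mu_K(U_\delta)>0$ for some
$\delta>0$.

Near the compact set $\overline{U_\delta}$, the defining function $\sum_a|z_a|^p$
is smooth and has non-zero gradient. Hence $U_\delta\subset K_\rho$ for some
$\rho>0$. Theorem \ref{thm:smooth} now gives $\Lambda_t(K)\ge c\sqrt t$ for large
$t$. The remaining values of $t$ are covered by decreasing $c$, since
$\Lambda_t(K)\ge1$. \qed

\subsection{The explicit bound for the Euclidean ball}
No equidistribution result is needed for \eqref{eq:ball}. Let $X\subset B_2^n$ be
unisolvent. For every $j$ choose a complex subspace $V_j$ of dimension $n-1$
orthogonal to $x_j$. Then $|\pi_j(x_i-x_j)|=|\pi_jx_i|\le1$. By Lemma
\ref{lem:markov}, Lemma \ref{lem:trace} applies with $D=1$ and $M=\sqrt{et}$.
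This gives
\[
n-1\le\frac n{t+1}\bigl(1+\sqrt{et}\,\Lambda(X)\bigr),
\]
which rearranges to \eqref{eq:ball}. \qed

\end{document}
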